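\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}
\newcommand\lt[1]{\langle #1\rangle}

\title{The Narayana alphabet and an\\
Edrei--Thoma theorem in fractional rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove Lascoux's observation that the Schur functions of the Narayana alphabet have coefficients of constant sign. For any non-integer $c$, we then classify the specializations whose Schur functions have the signs of $s_\la(1^c)$. For Jack functions we solve the same problem up to a discrete part: an infinite dimensional convex family occurs when the Jack parameter is rational, and reduces to the principal specializations when it is not.
\end{abstract}

\section{Introduction}

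By an alphabet we mean a real specialization of the ring of symmetric functions. The alphabets having nonnegative Schur functions are described by the Edrei--Thoma theorem~\cite{ASW,E,T}. This classification was extended to Jack functions by Kerov, Okounkov and Olshanski~\cite{KOO}, and to Macdonald functions by Matveev~\cite{Mat}. Our aim is to develop a parallel theory for other patterns of signs.

Our starting point is the Narayana alphabet $A_q$ of Lassalle~\cite[Section 7]{L1}, whose complete functions are the Narayana polynomials
\[h_n(A_q)=C_n(q)=\sum_{k=1}^n\frac1n\binom{n}{k-1}\binom nk q^{k-1}.\]
Lascoux found by computer that the coefficients of $s_\la(A_q)$ all have the same sign, and Lassalle asked for an explanation by some statistics. In Section 2 we give one, valid for any skew shape and any Stieltjes continued fraction.

It turns out that $s_\la(A_q)$ has the sign of the product of the numbers $c+j-i$, taken over the cells $(i,j)$ of $\la$, for any $0<c<1$. This is the sign of $s_\la[c]=s_\la(1^c)$. Thus $A_q$ behaves like a set of $c$ positive variables, with $c$ fractional.

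Let $c$ be a real number, not an integer. We say that $A$ is \textit{$c$-positive} if $s_\la(A)/s_\la[c]\ge0$ for all $\la$. Ordinary Schur positivity corresponds to $c=+\infty$. In Section 6 we prove that, for $0\le k<c<k+1$ with $k$ an integer, $A$ is $c$-positive if and only if
\[\sum_{n\ge0}h_n(A)u^n=\prod_{i=1}^k\frac1{1-x_iu}\,\int\frac{d\mu(x)}{1-xu},\]
where $x_1\ge\dots\ge x_k\ge0$ and $\mu$ is a probability measure on $[0,x_k]$ (on $[0,\infty)$, with finite moments, if $k=0$). In other words $A$ consists of $k$ variables, together with a smaller \textit{random} one.

The same definition applies to the Jack functions $J_\la$ with parameter $\al>0$. In Section 4 we write $p_k(A)=k\int_0^\infty x^{k-1}\xi(x)\,dx$, and we show that
\[J_\la(A)=\sum_T w_T\int_{y_1>\dots>y_n>0}\ \prod_{k=1}^n\big(\xi(y_k)-i_k+\al j_k\big)\,dy_1\cdots dy_n.\]
Here $T$ runs over the standard tableaux of shape $\la$, the cell $(i_k,j_k)$ contains $k$, and $w_T>0$. When $\al$ is rational with denominator $r$, it follows that $A$ is $c$-positive as soon as $\xi$ vanishes outside some interval $(0,R]$, on which it stays between the two multiples of $1/r$ adjacent to $c$. For any $\al$, one may also let $\xi$ run through the best approximations of $c$ by numbers $i-\al j$.

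In Section 7 we prove a converse. Any $c$-positive alphabet of at most exponential growth has a density $\xi$. This density is a step function beyond some point $R$. Below $R$, it obeys the previous bounds if $\al$ is rational, and it is \textit{equal to $c$} if $\al$ is irrational. The growth condition is automatic, unless $\al$ is rational and $|c|<1/r$.

The closest earlier result known to us is due to Borodin and Olshanski~\cite[Proposition 1.2]{BO}. It treats the alphabets with constant power sums, and produces the ``complementary series'' of $z$-measures, which exists only for rational $\al$. In Section 8 we enlarge this series to a family of Schur and Jack measures depending on two arbitrary functions. We also find the Jack parameters for which the Narayana alphabet remains $c$-positive.

\section{Narayana alphabet}

Let $w_1,w_2,\ldots$ be indeterminates, and $W$ the formal alphabet defined by
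\[\sum_{n\ge0}h_n(W)u^n=\cfrac{1}{1-\cfrac{w_1u}{1-\cfrac{w_2u}{1-\ddots}}}.\]
The Narayana alphabet is obtained with $w_b=1$ for $b$ odd and $w_b=q$ for $b$ even~\cite[Section 7]{L1}.

A Dyck path has steps $(1,\pm1)$, stays in the upper half-plane, and has both ends on the horizontal axis. It may be reduced to one point. We give the weight $w_b$ to each down step starting at height $b$, and we multiply the weights. Then $h_n(W)$ is the total weight of the Dyck paths from $(0,0)$ to $(2n,0)$, see~\cite{F}.

Given partitions $\mu\subset\la$ with at most $n$ parts, we call sources the points $(2(\mu_i-i),0)$, and sinks the points $(2(\la_i-i),0)$, for $1\le i\le n$. Let $\mathcal D(\la/\mu)$ be the set of families of $n$ vertex-disjoint Dyck paths joining the sources to the sinks, \textit{in any order}.

\begin{theo}
The set $\mathcal D(\la/\mu)$ is not empty, and we have
\[s_{\la/\mu}(W)=\pm\sum_{D\in\mathcal D(\la/\mu)}\mathrm{weight}(D).\]
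For $\mu=\emptyset$ the sign is $(-1)^{d(\la)}$, with $d(\la)$ the number of cells of $\la$ strictly below the diagonal.
\end{theo}
\begin{proof}
By the Jacobi-Trudi formula and the Lindstr\"om-Gessel-Viennot lemma~\cite{GV}, $s_{\la/\mu}(W)$ is the sum of the weights, each multiplied by the sign of the permutation sending sources to sinks. We show that exactly one permutation occurs.

A point which is both a source and a sink must carry a one-point path, since otherwise it would lie on two paths. We discard these points, and we write an opening parenthesis at each remaining source, a closing one at each remaining sink. Two paths joining abscissas $a$ to $b$ and $a'$ to $b'$, with $a<a'<b<b'$, have a common vertex. Indeed the difference of their heights is even, varies by at most $2$ at each step, is $\ge0$ at $a'$ and $\le0$ at $b$. Hence each source is joined to its matching parenthesis.

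Conversely, the word of parentheses is well formed because $\mu_i\le\la_i$. Joining each matched pair by the path having a single peak, we get an element of $\mathcal D(\la/\mu)$.

To find the sign, we take $w_1=1/2$ and $w_b=1/4$ for $b\ge2$. The continued fraction becomes $(1-u)^{-1/2}$, so that $s_\la(W)=s_\la[1/2]$. We conclude by the hook-content formula.
\end{proof}

In particular $(-1)^{d(\la)}s_\la(A_q)$ enumerates $\mathcal D(\la)$ by the number of down steps starting at even height. This answers the question of~\cite{L1}. For instance $\mathcal D(3,3)$ consists of three pairs of nested paths, which give $-s_{33}(A_q)=q+q^2+q^3$.

\medskip
\noindent\textit{Remark: }The method of this section is classical. Viennot used it for Hankel minors~\cite{V,PSZ}. Lenart proved a closely related sign property for the images of skew Schur functions under the Lagrange involution~\cite{Le}. A similar one-dimensional argument appears in quantum impurity models~\cite{Y}.

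\section{Positivity in rank $c$}

An alphabet $A$ is determined by the real numbers $p_k(A)$. Linear combinations and limits of alphabets are taken on each power sum. For $x\ge0$ we denote by $\lt x$ the letter $x$, with $p_k(\lt x)=x^k$. For a real number $c$ we write $f[c]=f(c\lt1)$. We set
\[H_u(A)=\sum_{n\ge0}h_n(A)u^n=\exp\sum_{k\ge1}p_k(A)\frac{u^k}k,\qquad
\rho(A)=\limsup_k|p_k(A)|^{1/k}.\]
We say that $A$ is \textit{bounded} if $\rho(A)<\infty$.

Let $\xi$ be a bounded measurable function on $(0,\infty)$, with bounded support. We say that $A$ has the \textit{density} $\xi$ if
\[p_k(A)=k\int_0^\infty x^{k-1}\xi(x)\,dx,\qquad\text{that is}\qquad
\log H_{1/w}(A)=\int_0^\infty\frac{\xi(x)\,dx}{w-x}.\]
By Stieltjes inversion, $\xi$ is unique up to a null set, and $\rho(A)$ is the right end of its essential support. The density of $\lt x$ is the indicator of $(0,x]$. We shall use the Markov-Krein correspondence~\cite{KN,Ke} in the following form: \textit{the $h_n(A)$ are the moments of a probability measure on $[0,R]$ if and only if $A$ has a density with values in $[0,1]$, vanishing beyond $R$.}

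We fix $\al>0$, and refer to~\cite[Chapter VI]{Ma} for the Jack functions $P_\la$, $Q_\la$, $J_\la$. They are positive multiples of each other, and of $s_\la$ if $\al=1$. We have $P_{1^n}=e_n$, and the row functions $g_n=Q_{(n)}$ have the generating series
\[G_u(A)=\sum_{n\ge0}g_n(A)u^n=H_u(A)^{1/\al}.\]

From now on rows and columns are numbered from $0$. A cell is a pair $s=(i,j)$ of nonnegative integers, and cells are ordered componentwise. With $\ell(s)=i-\al j$, we have~\cite[VI (10.25)]{Ma}
\begin{equation}\label{spec}
J_\la[c]=\prod_{s\in\la}\big(c-\ell(s)\big).
\end{equation}
Let $L$ be the set of all numbers $\ell(s)$. \textit{We always assume $c\notin L$}, which implies $c-1\notin L$ and $c+\al\notin L$. We say that $A$ is \textit{$c$-positive} if
\[J_\la(A)/J_\la[c]\ge0\qquad\text{for all partitions }\la.\]
This condition is closed under limits.

If $\al$ is rational with denominator $r$, we have $L=\frac1r\mathbb Z$. We then denote by $I(c)$ the closed interval between the two consecutive elements of $L$ surrounding $c$. If $\al$ is irrational, $L$ is dense in $\mathbb R$ and we set $I(c)=\{c\}$.

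Finally we introduce the growth rates of rows and columns
\[a(A)=\limsup_n|g_n(A)|^{1/n},\qquad b(A)=\limsup_n|e_n(A)|^{1/n}.\]
They are the inverse radii of convergence of $G_u$ and $E_u=1/H_u$. If both series converge in a disc, the relation $\al G'/G=-E'/E$ shows, by comparing residues, that neither vanishes there. Hence
\[\rho(A)=\max\big(a(A),b(A)\big).\]
If $A$ is not bounded, both rates are infinite.

The duality of Jack functions~\cite[VI (10.6)]{Ma} reads $P^{(\al)}_\la(A)=(-1)^{|\la|}Q^{(1/\al)}_{\la'}(-A/\al)$. Therefore positivity is preserved by the change
\[(\al,\,c,\,A)\ \longrightarrow\ (1/\al,\,-c/\al,\,-A/\al),\]
which exchanges $a$ and $b$. We refer to it as \textit{duality}.

\section{An integral formula}

For a real number $z$, we consider the derivation
\[D_z=z\frac{\partial}{\partial p_1}+\sum_{k\ge2}k\,p_{k-1}\frac{\partial}{\partial p_k}.\]
On symmetric polynomials in $N$ variables, $D_N$ acts as $\sum_i\partial/\partial x_i$. The first order term of the generalized binomial formula~\cite{L2,Ka,OO} is
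\[D_N\frac{J_\la}{J_\la[N]}=\sum_{\mu}\binom\la\mu\frac{J_\mu}{J_\mu[N]},\]
summed over the partitions $\mu$ obtained by deleting one cell of $\la$, with coefficients independent of $N$. By \eqref{spec} and polynomiality in $N$, for any $z$ we get
\begin{equation}\label{der}
D_zJ_\la=\sum_\mu\binom\la\mu\big(z-\ell(\la/\mu)\big)J_\mu.
\end{equation}
These binomial coefficients are positive. Indeed they are the coefficients of $\partial J_\la/\partial p_1$, and $\al\,\partial/\partial p_1$ is adjoint to multiplication by $p_1$, so that the Pieri formula applies.

For a standard tableau $T$, let $T_k$ be the cell containing $k$. Let $w_T>0$ be the product of the binomial coefficients along the corresponding chain of partitions.

\begin{theo}
If $A$ has the density $\xi$, for any partition $\la$ of $n$ we have
\[J_\la(A)=\sum_T w_T\int_{y_1>\dots>y_n>0}\ \prod_{k=1}^n\big(\xi(y_k)-\ell(T_k)\big)\,dy_1\cdots dy_n,\]
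summed over the standard tableaux of shape $\la$.
\end{theo}
\begin{proof}
For $y\ge0$ let $A^y$ be the alphabet with density $x\mapsto\xi(x+y)$. Its power sums $k\int_y^\infty(x-y)^{k-1}\xi(x)\,dx$ are Lipschitz functions of $y$. Almost everywhere we have
\[-\frac d{dy}p_1(A^y)=\xi(y),\qquad-\frac d{dy}p_k(A^y)=k\,p_{k-1}(A^y)\quad(k\ge2).\]
Hence $-\frac{d}{dy}J_\la(A^y)=(D_{\xi(y)}J_\la)(A^y)$. Since $A^y=0$ for $y$ large, for $\la\ne\emptyset$ relation \eqref{der} gives
\[J_\la(A^y)=\sum_\mu\binom\la\mu\int_y^\infty\big(\xi(x)-\ell(\la/\mu)\big)J_\mu(A^x)\,dx.\]
We iterate and set $y=0$.
\end{proof}

We call a cell $s$ a \textit{convergent} of $c$ if any cell $t$, such that $\ell(t)$ lies in the closed interval between $\ell(s)$ and $c$, satisfies $t\ge s$. The cell $(0,0)$ is a convergent, and so is $(i,0)$ for $i<c$.

\begin{theo}
Let $(0,0)=s_0<s_1<s_2<\cdots$ be a finite or infinite chain of convergents of $c$. Let $\infty=x_0>x_1\ge x_2\ge\cdots\ge0$, with one term $x_{m+1}$ for each $s_m$, and let $R=\inf x_m$. Assume that $A$ has a density $\xi$ such that
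\[\xi=\ell(s_m)\ \text{ on }(x_{m+1},x_m],\qquad\xi\in I(c)\ \text{ on }(0,R].\]
Then $A$ is $c$-positive.
\end{theo}
\begin{proof}
We fix $T$ and $y_1>\dots>y_n>0$ such that the product in Theorem 2 is not zero. By \eqref{spec}, it is enough to show that each factor $\xi(y_k)-\ell(T_k)$ has the sign of $c-\ell(T_k)$. If $y_k\le R$ this holds because no element of $L$ lies strictly between $\xi(y_k)$ and $c$.

If $y_k\in(x_{m+1},x_m]$ it follows from the definition of a convergent, together with the following claim: \textit{one cannot have both $y_k>x_{m+1}$ and $T_k\ge s_m$.} Suppose the contrary, with $m$ minimal. Since $T$ is standard, we have $s_m=T_{k'}$ for some $k'\le k$, and $y_{k'}>x_{m+1}$. If $y_{k'}\le x_m$, the factor of index $k'$ vanishes, which is excluded. Hence $m\ge1$, $y_{k'}>x_m$ and $T_{k'}\ge s_{m-1}$, against minimality.
\end{proof}

For $\al$ rational, the chain reduced to $s_0$ already gives, for each $R>0$, an infinite dimensional convex set of $c$-positive alphabets.

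For $\al$ irrational, infinite chains exist. Indeed let $s=(i,j)$ have the largest value $\ell(s)<c$ among the cells of the first $N$ rows. Any cell $t$ with $\ell(s)<\ell(t)\le c$ lies below these rows. It cannot lie to the left of column $j$, because $\ell(i,j-1)>c$ if $j\ge1$. Thus $s$ is a convergent, and $\ell(s)$ increases to $c$ with $N$.

\section{Removing a letter}

We now turn to necessary conditions. For nonnegative specializations, the removal of the largest letter goes back to~\cite{ASW}, and was carried out through the Pieri formula by Matveev~\cite{Mat}. We adapt this idea. The new feature is that removing a letter changes the rank $c$.

\begin{lem}
Let $(v_n)$ be a sequence, nonnegative for $n$ large and not eventually zero, and $x=\limsup|v_n|^{1/n}$. Let $f(t)=\sum_{j=0}^mf_jt^j$, and assume that
\[\sum_{j=0}^m\big(f_j+o(1)\big)v_{n+j}\ge0\qquad(n\to\infty).\]
If $x<\infty$ we have $f(x)\ge0$. If $x=\infty$ we have $f_m\ge0$.
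\end{lem}
\begin{proof}
We may increase each $f_j$ by an arbitrarily small amount, and drop the first terms of the sequence. So we assume $v_n\ge0$ and $\sum_jf_jv_{n+j}\ge0$ for all $n\ge0$. Let $\ep>0$.

If $x=0$, we choose $n$ maximizing $v_n\ep^{-n}$. Then $v_{n+j}\le\ep^jv_n$, whence $f_0\ge-O(\ep)$. If $x=\infty$, we choose $n$ such that $v_{n+m}\ep^{n+m}$ exceeds all the previous terms of $(v_k\ep^k)$. Then $v_{n+j}\le\ep^{m-j}v_{n+m}$, whence $f_m\ge-O(\ep)$.

Otherwise we rescale so that $x=1$. Let $\omega_n=e^{-\ep|n-N|}$ and $V=\sum_n\omega_nv_n<\infty$. We have
\[e^{-\ep j}\Big(V-\sum_{n<j}\omega_nv_n\Big)\le\sum_{n\ge0}\omega_nv_{n+j}\le e^{\ep j}V.\]
We let $N$ tend to infinity along indices such that $v_N\ge e^{-\ep N/2}$. The subtracted sum is then $O(e^{-\ep N})=o(V)$. Summing the hypothesis against $\omega_n/V$, we get $f(1)\ge-O(\ep)$.
\end{proof}

\begin{lem}
Let $A$ be $c$-positive.

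\noindent(i) If $A$ is bounded, $A-\lt{a(A)}$ is $(c-1)$-positive and $A+\al\lt{b(A)}$ is $(c+\al)$-positive.

\noindent(ii) If $A$ is not bounded, $\al$ is rational and $0\in I(c)$.
\end{lem}
\begin{proof}
We first study partitions with a long first row. For $\kappa$ fixed and $N$ large, the Pieri formula~\cite[VI (6.24)]{Ma} reads
\[g_{N-|\kappa|}\,Q_\kappa=\sum_\nu\psi_{\la/\kappa}\,Q_\la,\qquad\la=(N-|\nu|,\nu),\]
summed over those $\nu$ for which $\kappa/\nu$ is a horizontal strip. Here $\psi_{\la/\kappa}$ is the product of $b_\kappa(s)/b_\la(s)$ over the cells of the columns not meeting $\la/\kappa$, with
\[b_\la(s)=\frac{\al\,\mathrm{arm}(s)+\mathrm{leg}(s)+1}{\al\,\mathrm{arm}(s)+\mathrm{leg}(s)+\al}.\]
These columns are exactly those meeting $\kappa/\nu$. In the first row of $\la$, the factors $b_\la(s)$ tend to $1$ with $1/N$. The other rows give the factors $b_\nu$. Hence $\psi_{\la/\kappa}$ tends to $\varphi_{\kappa/\nu}=Q_{\kappa/\nu}[1]$, see~\cite[VI (7.14)]{Ma}.

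When $\kappa$ and $\nu$ run over the partitions contained in $\mu$, the matrix $Q_{\kappa/\nu}[1]$ is unitriangular, with inverse $Q_{\kappa/\nu}[-1]$. Inverting the Pieri relations, we obtain
\begin{equation}\label{row}
Q_{(n,\mu)}(A)=\sum_{j=0}^{|\mu|}\big(f_j+o(1)\big)\,g_{n+j}(A),
\end{equation}
where
\[\sum_jf_jx^j=\sum_{\nu\subset\mu}x^{|\mu/\nu|}\,Q_{\mu/\nu}[-1]\,Q_\nu(A)=Q_\mu(A-\lt x).\]
On the other hand \eqref{spec} gives
\begin{equation}\label{sign}
J_{(n,\mu)}[c]=J_{(n)}[c]\,J_\mu[c-1],
\end{equation}
and $J_{(n)}[c]$ has a constant sign $\sigma$ for $n$ large. We set $v_n=\sigma g_n(A)$.

(i) By duality it is enough to prove the first assertion. If $v_n$ is not eventually zero, it follows from \eqref{row}, \eqref{sign} and Lemma 1. Otherwise $G_u(A)$ is a polynomial of some degree $d$, and $a(A)=0$. Since $Q_\la$ is a combination of products $g_\kappa$ with $\kappa$ dominating $\la$, we have $Q_\la(A)=0$ for $\la_1>d$. For $\mu_1\le d$, the Pieri formula then reduces to $g_d(A)Q_\mu(A)=\psi\,Q_{(d,\mu)}(A)$, with $\psi>0$. We conclude by \eqref{sign}.

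(ii) By duality we may assume $c>0$. Since $f_{|\mu|}=Q_\mu[-1]$, Lemma 1 now gives
\[J_\mu[-1]\,J_\mu[c-1]\ge0\qquad\text{for all }\mu.\]
Suppose that some cell $s$ satisfies $-1<\ell(s)<c-1$. We take $s$ minimal, and let $\mu$ be the rectangle $\{t\le s\}$. No cell $t$ of $\mu$ has $\ell(t)=-1$. Indeed such a cell would lie in a row above $s$, and $s-t-(1,0)$ would be a smaller cell with the same value as $s$. Thus in $\prod_{t\in\mu}(-1-\ell(t))(c-1-\ell(t))$ the factor of $s$ is negative and all others are positive, a contradiction.

Hence $L$ does not meet $(-1,c-1)$. So $\al$ is rational, and $L=L+1$ does not meet $(0,c)$.
\end{proof}

Let $0<R=\rho(A)<\infty$. We say that $A$ has the \textit{leading multiplicity} $m$ if $\rho(A-m\lt R)<R$. This means that $(1-Ru)^mH_u(A)$ is holomorphic and without zeros in a disc of radius larger than $1/R$. If such a real number $m$ exists, it is unique and nonzero.

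\begin{lem}
Let $A$ be $c$-positive, with $0<R=\rho(A)<\infty$.

\noindent(i) If $A$ has a leading multiplicity, it has the sign of $c$.

\noindent(ii) If $a(A)<R$, then $A$ has a leading multiplicity in $\{-\al,-2\al,\ldots\}$. If $b(A)<R$, it has one in $\{1,2,\ldots\}$.
\end{lem}
\begin{proof}
(i) By duality we only need to exclude $m>0>c$. The change of $A$ into $A+\al\lt{b(A)}$ increases $c$ by $\al$, keeps $R$, and changes $m$ into $m$ or $m+\al$. Repeating it, we may assume $-\al<c<0$. Then $g_n(A)\le0$ for all $n\ge1$ by \eqref{spec}, so that $G_u(A)\le1$ on $[0,1/R)$. But
\[G_u(A)=(1-Ru)^{-m/\al}\,G_u(A-m\lt R)\]
tends to $+\infty$ at $1/R$.

(ii) By duality we may assume $a(A)<R$, so that $b(A)=R$. By \eqref{spec} the coefficients $(-1)^ne_n(A)$ of $G_u(A)^{-\al}$ have eventually a constant sign. By Pringsheim's theorem this series is singular at $1/R$. Since $G_u(A)$ is holomorphic there, it must vanish at $1/R$.

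By Lemma 2, $A+\al\lt R$ is $(c+\al)$-positive. Its series $G_u(A)/(1-Ru)$ still converges beyond $1/R$, and its order of vanishing at $1/R$ is smaller by one. We may repeat this step as long as $\rho$ equals $R$. Hence $\rho(A+k\al\lt R)<R$ for some $k\ge1$.
\end{proof}

Consequently a bounded $c$-positive alphabet satisfies $a(A)=\rho(A)$ if $c>0$, and $b(A)=\rho(A)$ if $c<0$. We define its \textit{run} by $A_0=A$, $c_0=c$ and
\begin{gather*}
x_n=\rho(A_{n-1}),\qquad
\ep_n=\begin{cases}1&\text{if }c_{n-1}>0,\\-\al&\text{if }c_{n-1}<0,\end{cases}\\
A_n=A_{n-1}-\ep_n\lt{x_n},\qquad c_n=c_{n-1}-\ep_n.
\end{gather*}
By Lemma 2, \textit{each $A_n$ is $c_n$-positive}. We have $x_1\ge x_2\ge\cdots$ and $|c_n|\le\max(|c|,1,\al)$. For $n$ large, $c_n$ stays in $(-1,\al)$, where it moves by the rotation $z\mapsto z-1$ modulo $1+\al$.

\section{An Edrei--Thoma theorem}

In this section $\al=1$. Since $A$ is $c$-positive if and only if $-A$ is $(-c)$-positive, the following result covers all non-integer values of $c$.

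\begin{theo}
Let $k\ge0$ be an integer and $k<c<k+1$. An alphabet $A$ satisfies $s_\la(A)/s_\la[c]\ge0$ for all $\la$ if and only if
\[H_u(A)=\prod_{i=1}^k\frac1{1-x_iu}\ \sum_{n\ge0}u^n\int x^n\,d\mu(x),\]
where $x_1\ge\dots\ge x_k\ge0$, and $\mu$ is a probability measure on $[0,\infty)$ with finite moments, supported by $[0,x_k]$ if $k\ge1$.
\end{theo}
\begin{proof}
Assume that $A$ has this form. If $k\ge1$, the Markov-Krein correspondence shows that $A$ has a density, equal to $m$ on $(x_{m+1},x_m]$ for $m<k$, and with values in $[k,k+1]=I(c)$ on $(0,x_k]$. We apply Theorem 3 with $s_m=(m,0)$. If $k=0$ and $\mu$ has compact support, we apply it with $s_0$ alone. The general case follows by truncating $\mu$ and passing to the limit.

Conversely let $A$ be $c$-positive, and first let $k=0$. The derivation $D_c$ lowers the degree, hence $\exp(\ep D_c)$ is a ring automorphism. We define an alphabet $B$ by $f(B)=(\exp(\ep D_c)f)(A)$, with $\ep>0$. By \eqref{der}, $s_\la(B)/s_\la[c]$ is a combination with positive coefficients of all the $s_\nu(A)/s_\nu[c]$ with $\nu\subset\la$, including $\nu=\emptyset$. So it is strictly positive.

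The rectangles $(n-1)^n$ and $n^n$ both have $\binom n2$ cells below the diagonal. Reversing the rows of their Jacobi-Trudi determinants, we get
\[\det\big(h_{i+j}(B)\big)_{0\le i,j<n}>0,\qquad\det\big(h_{i+j+1}(B)\big)_{0\le i,j<n}>0\]
for all $n$. These Hankel matrices are thus positive definite. Letting $\ep$ tend to $0$, those of $A$ are positive semidefinite. By Stieltjes' theorem~\cite{ST}, the $h_n(A)$ are the moments of a probability measure on $[0,\infty)$.

Now let $k\ge1$. By Lemma 2 (ii), $A$ is bounded. The first $k$ steps of its run give $A=\lt{x_1}+\dots+\lt{x_k}+A_k$, where $A_k$ is $(c-k)$-positive and $\rho(A_k)\le x_k$. By the previous case, the $h_n(A_k)$ are the moments of some $\mu$. Their growth rate is at most $x_k$, which bounds the support.
\end{proof}

For $k=0$ we see that the signs observed by Lascoux characterize Stieltjes moment sequences.

\section{The converse for Jack functions}

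We return to any $\al>0$. By a step function on an interval, we mean a function which is constant on a left neighbourhood $(x-\ep,x]$ of each point $x$. By Lemma 2 (ii), the boundedness assumed below is automatic, unless $\al$ is rational and $0\in I(c)$.

\begin{theo}
A bounded $c$-positive alphabet $A$ has a density $\xi$, and there is some $R\in[0,\rho(A)]$ with the following properties.

\noindent(i) On $(0,R]$, $\xi$ takes its values in $I(c)$.

\noindent(ii) On $(R,\infty)$, $\xi$ is a step function with values in $L$.

\noindent(iii) If $R<\rho(A)$, the value of $\xi$ just below $\rho(A)$ is $\ell(s)$, with $s$ a convergent of $c$.

\noindent When $\al$ is irrational, with the notation of the run we may take $R=\lim x_n$, and
\begin{equation}\label{irr}
p_k(A)=c\,R^k+\sum_{n\ge1}\ep_n\big(x_n^k-R^k\big).
\end{equation}
\end{theo}

Note that the sequence $(\ep_n)$ only depends on $\al$ and $c$. For the rational case we need the following lemma.

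\begin{lem}
Let $\al$ be rational, and let $A$ be a bounded $c$-positive alphabet whose run satisfies $x_n=R$ for all $n$. Then $A$ has a density with values in $I(c)$ on $(0,R]$, vanishing beyond $R$.
\end{lem}
\begin{proof}
We first show that $A-z\lt R$ is $(c-z)$-positive for every $z\in L=\frac1r\mathbb Z$. If $R=0$ this is immediate from Lemma 2. Since $g_n[c-z]$ takes both signs when $z$ varies, we then get $g_n(A)=0$ for $n\ge1$, so that $A=0$ and we are done.

Let $R>0$, and suppose that $A$ has a leading multiplicity $m\in L$. Then $A_n$ has the leading multiplicity $m_n=m-\ep_1-\dots-\ep_n\ne0$, which has the sign of $c_n$ by Lemma 3 (i). Therefore $m_n$ eventually stays in $(-1,\al)$, and the integer $rm_n$ decreases by $r$ modulo $r+r\al$ at each step. As $r$ and $r\al$ are coprime, some $m_n$ vanishes, a contradiction.

Hence each $A-z\lt R$, with $z\in L$, has $\rho=R$ and no leading multiplicity in $L$. If it is $(c-z)$-positive, Lemma 3 (ii) shows that its rates $a$ and $b$ are both equal to $R$. Lemma 2 then extends positivity from $z$ to $z+1$ and $z-\al$. This proves our assertion.

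Now we rescale so that $R=1$. Let $z\in L$ satisfy $0<c-z<\al$, and let $v_n=g_n(A-z\lt1)$. For $j\ge0$ we have
\[G_u\big(A-(z+j\al)\lt1\big)=(1-u)^j\sum_{n\ge0}v_nu^n.\]
The coefficient of $u^{n+j}$ is zero or has the sign of $J_{(n+j)}[c-z-j\al]$, which is $(-1)^j$. In other words
\[\sum_{i=0}^j(-1)^i\binom jiv_{n+i}\ge0\qquad(n,j\ge0).\]
By Hausdorff's theorem~\cite{ST}, the $v_n$ are the moments of a probability measure on $[0,1]$. They are the complete functions of $(A-z\lt1)/\al$. By the Markov-Krein correspondence, $A$ has a density which lies in $[z,z+\al]$ on $(0,1]$, and vanishes beyond.

Writing $I(c)=[z_0,z_1]$, we may take $z=z_0$, and also $z=z_1-\al$. The density being unique, it lies in $[z_0,z_1]$.
\end{proof}

\begin{proof}[Proof of Theorem 5]
\textit{The irrational case.} Let $R=\lim x_n$. The partial sums $c-c_n$ of the $\ep_n$ are bounded, so the series in \eqref{irr} converges by Dirichlet's test. Hence $A_n-c_n\lt R$ has a limit $B$, and \eqref{irr} means that $B=0$.

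The $c_n$ eventually follow an irrational rotation, so that any $z\in(-1,\al)$ is a limit point of this sequence. Passing to the limit in $g_k(A_n)\,g_k[c_n]\ge0$, we get
\[g_k(B+z\lt R)\ g_k[z]\ge0\qquad(-1<z<\al).\]
Suppose $B\ne0$, and let $k$ be minimal such that $p_k(B)\ne0$. Then
\[g_k(B+z\lt R)=\frac{p_k(B)}{\al k}+R^kg_k[z].\]
By \eqref{spec}, $g_k[z]$ vanishes and changes sign at $z=0$. This forces $p_k(B)=0$, a contradiction.

Thus \eqref{irr} holds. By summation by parts, $A$ has the density equal to $c$ on $(0,R]$, and to $\ep_1+\dots+\ep_n\in L$ on $(x_{n+1},x_n]$. This gives (i) and (ii).

\medskip
\textit{The rational case.} Let $F$ be the finite set of those $z\in L$ such that $|c-z|\le\max(|c|,1,\al)$. We say that $y\in[0,\rho(A)]$ is \textit{reached} if there are $z\in F$ and a decomposition $A=S+B$ such that
\begin{itemize}
\item $S$ has a density $\eta$, which is a step function on $(0,\infty)$ with values in $F$, equal to $z$ on $(0,y]$ and to $0$ beyond $\rho(A)$;
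\item $B$ is $(c-z)$-positive and $\rho(B)\le y$.
\end{itemize}
The point $\rho(A)$ is reached, with $S=0$. If $y'\le y$ are reached, the corresponding alphabets satisfy $\rho(S-S')\le y$, so that $\eta=\eta'$ on $(y,\infty)$.

Let $R$ be the infimum of the reached points. We choose reached points $y_n$ decreasing (weakly) to $R$, all with the same $z$. The corresponding densities converge boundedly to a step function $\eta$, equal to $z$ on $(0,R]$. In the limit we get $A=S+B$, where $S$ has the density $\eta$ and $B$ is $(c-z)$-positive. The difference between $B$ and its $n$-th approximation has a density supported by $(0,y_n]$. Hence $\rho(B)\le y_n$ for all $n$, and $R$ is reached.

Consider the run $B_0,B_1,\ldots$ of $B$. Suppose that $\rho(B_n)<R$ for some $n\ge0$, taken minimal. Then $B_n=B-z'\lt R$ is $(c-z-z')$-positive for some $z'$, with $z+z'\in F$. Replacing $S$ by $S+z'\lt R$, we see that $\rho(B_n)$ is reached, which is impossible. So Lemma 4 applies to $B$. Since $z+I(c-z)=I(c)$, we obtain (i) and (ii).

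\medskip
\textit{Proof of (iii).} If $R<\rho(A)$, the value $m\in L$ of $\xi$ just below $\rho(A)$ is a leading multiplicity. The sequence $(x_n)$ of the run of $A$ is not constant: this is clear if $\al$ is irrational, and was shown in the proof of Lemma 4 otherwise. Let $N$ be minimal such that $\rho(A_N)<\rho(A)$.

We define cells $t_0=(0,0),t_1,\ldots,t_N=s$, by moving down when $\ep_n=1$ and right when $\ep_n=-\al$. Then $m=\ell(s)$. For $n<N$, Lemma 3 (i) shows that $m-\ell(t_n)$ has the sign of $c_n=c-\ell(t_n)$.

Let $t$ be a cell which is not $\ge s$, and let $n<N$ be the last index such that $t_n\le t$. If the next move is down, $t$ lies in the row of $t_n$, and $\ell(t)\le\ell(t_n)<\min(c,m)$. If it is to the right, $t$ lies in the column of $t_n$, and $\ell(t)\ge\ell(t_n)>\max(c,m)$. Hence $s$ is a convergent.
\end{proof}

When the discrete part is absent, we obtain a complete classification.

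\begin{theo}
Let $A$ be an alphabet with $0<R=\rho(A)<\infty$, having no leading multiplicity in $L$.

\noindent(i) For $\al$ rational, $A$ is $c$-positive if and only if it has a density with values in $I(c)$ on $(0,R]$.

\noindent(ii) For $\al$ irrational, $A$ is $c$-positive if and only if $A=c\lt R$.
\end{theo}
\begin{proof}
The conditions are sufficient by Theorem 3. They are necessary by Theorem 5, whose case (iii) is excluded by the hypothesis.
\end{proof}

\section{Two applications}

The Jack measure attached to two alphabets gives to the partition $\la$ the mass
\[M_{A,B}(\la)=P_\la(A)\,Q_\la(B)\,\exp\Big(-\sum_{k\ge1}\frac{p_k(A)\,p_k(B)}{\al k}\Big).\]
For $\al=1$ it is Okounkov's Schur measure~\cite{O}. The nonnegative cases known to us are those of two Jack-nonnegative alphabets, of two complex conjugate ones, and the $z$-measures, see~\cite{BO,CDM}.

Let $A$ and $B$ be $c$-positive and bounded, with $\rho(A)\rho(B)<1$. All masses are then nonnegative, and they sum to $1$ by the Cauchy formula. Thus \textit{any two such alphabets given by Theorem 3 define a probability measure}. The complementary series of~\cite{BO} corresponds to densities which are constant on their support.

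Conversely, if $B$ is $c$-positive and no $Q_\la(B)$ vanishes, $M_{A,B}$ is nonnegative only when $A$ is $c$-positive. By Theorem 1 this applies to the Narayana alphabet with $q>0$. So its real partners in a nonnegative Schur measure are exactly the Stieltjes moment sequences, subject to convergence.

Our second application shows how Lascoux's signs depend on the Jack parameter.

\begin{theo}
Let $q>0$. The Narayana alphabet $A_q$ is $c$-positive if and only if $\al$ is rational, its denominator $r$ satisfies $0<c<1/r$, and
\[r=1\qquad\text{or}\qquad q\,\sin^2(\pi/r)\ge1.\]
\end{theo}
\begin{proof}
By~\cite[Section 2]{L1}, $H=H_{1/x}(A_q)$ satisfies
\[qH^2-(x+q-1)H+x=0.\]
In particular $A_q$ is bounded. By Theorems 1 and 4 and the Markov-Krein correspondence, it has a density $\xi$ with values in $[0,1]$. By Stieltjes inversion, $-\pi\xi(x)$ is the argument of $H$ at $x+i0$. This boundary value is continuous and nonzero for $x>0$.

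For $(1-\sqrt q)^2<x<(1+\sqrt q)^2$ the two roots are complex conjugate, and
\[\cos\pi\xi(x)=\frac{x+q-1}{2\sqrt{qx}}.\]
Elsewhere $H$ is real, so that $\xi$ is locally constant. Hence $\rho(A_q)=(1+\sqrt q)^2$, and there is no leading multiplicity.

The cosine equals $1$ at the right end. If $q<1$ it equals $-1$ at the left end. If $q\ge1$ its infimum is $\sqrt{1-1/q}$, at $x=q-1$. The closure of the range of $\xi$ is therefore $[0,1]$ for $q<1$, and $[0,\frac1\pi\arcsin q^{-1/2}]$ for $q\ge1$. By Theorem 6, $A_q$ is $c$-positive if and only if $I(c)$ contains this interval.
\end{proof}

For $q=1$, the Catalan alphabet is $c$-positive for some $c$ exactly when $2\al$ is an integer. This includes the zonal cases $\al=2$ and $\al=1/2$. For $q=2$, the alphabet of small Schr\"oder numbers allows the denominators $r\le4$.

\section{Final remarks}

For $\al\ne1$ we have not determined which step functions occur in Theorem 5. Theorem 3 provides many of them, and shows that every nonzero value allowed by (iii) is attained. However properties (i)--(iii) are not sufficient. For $\al=2$, $c=1/2$ and $y<x<2y$, the alphabet $\lt x-2\lt y$ has all three, but its first power sum is negative. We have not treated either the unbounded alphabets allowed by Lemma 2 (ii), except for $\al=1$.

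Finally one may ask for a Macdonald analogue, which would be a finite rank version of Kerov's conjecture~\cite{Mat}. The Pieri formula used in Section 5 is available in that setting. We do not know what should replace the translation of alphabets used in Section 4.

\end{document}
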